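\documentclass[11pt,twoside]{article}

\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{noitemsep}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Kn}{\mathrm{K}(n)}
\newcommand{\kernel}{\mathfrak{a}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gssd}{gssd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\MU}{MU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ssd}{ssd}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
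\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\title{\textsc{the generalized period-index problem for $C_2$ fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the degrees of common splitting fields of Galois cohomology classes from below, using the Morava K-theory of finite group actions. For every prime $p$, this yields a $C_2$ field over which Brauer classes of period $p$ have bounded index, while finite sets of such classes have no common splitting fields of bounded degree.
\end{abstract}
\tableofcontents

\section{Introduction}

In \cite{Gos19}, the period-index problem is extended from single Brauer classes to finite sets of them, and in \cite{HHK22} to classes of higher degree.
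Let $p$ be a prime and $F$ a field of characteristic different from $p$.
For a finite subset $B \subset H^n(F,\mu_p^{\otimes (n-1)})$, let $\ind(B)$ be the greatest common divisor of the degrees of the finite extensions of $F$ that split every class in $B$.
Define
\begin{equation*}
  \ssd^n_p(F) = \sup_{L,\alpha}\, \log_p \ind(\{\alpha\}),
  \qquad
  \gssd^n_p(F) = \sup_{L,B}\, \log_p \ind(B),
\end{equation*}
where $L$ runs through the finite extensions of $F$, and $\alpha$ and $B$ run through the elements and the finite subsets of $H^n(L,\mu_p^{\otimes(n-1)})$.
These are the \emph{stable splitting dimension} and the \emph{generalized stable splitting dimension} of $F$.
For $n = 2$, the first is finite if Brauer classes of period $p$ have bounded index, and the second is finite if Gosavi's generalized Brauer $p$-dimension is.
Extending the main result of \cite{Gos19}, Harbater, Hartmann and Krashen \cite{HHK22} prove that both obey the same recursive bound.

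\begin{theorem}[Harbater--Hartmann--Krashen]
Let $F$ be a function field in one variable over a complete discretely valued field with residue field $\ell$ of characteristic different from $p$. Then
\begin{equation*}
  \ssd^n_p(F) \leq \ssd^n_p(\ell) + \ssd^n_p(\ell(x)) + \varepsilon,
\end{equation*}
where $\varepsilon = 2$ for odd $p$ and $\varepsilon = 3$ for $p = 2$. The same inequality holds for $\gssd^n_p$.
\end{theorem}

For $n=2$, both invariants are also finite for global fields, see \cite{Gos19}, and for iterated Laurent series fields over an algebraically closed field of characteristic zero, where the optimal degrees are computed by Chapman--McKinnie \cite{CM23} and Palaisti \cite{Pal26}.
The generalized period-index problem \cite[Question~1]{Gos19} asks for a bound on $\ind(B)$ over function fields of varieties.
One reason for its interest is that a bound on $\gssd^2_p(F)$ is a bound on $\ssd^n_p(F)$ for all $n \geq 2$ \cite[Section~2]{HHK22}.

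For single classes, there are bounds that use no geometry beyond the Tsen--Lang property.
Recall that a field is $C_n$ if every form of degree $d$ in more than $d^n$ variables has a non-trivial zero.
Matzri \cite{Mat16} bounds the index of Brauer classes over such fields, and for $p=2$ Saltman \cite{Sal15} and Krashen \cite{Kra16} bound symbol lengths in all degrees.
It is natural to ask whether the property $C_n$ bounds $\gssd^2_p$ too, or even whether $\gssd^2_p$ is finite as soon as $\ssd^2_p$ is.
Karpenko \cite{Kar99} showed that the index of a finite group of Brauer classes is not determined by the indices of its elements.
Chapman and Tignol \cite{CT19} found four quaternion algebras over $\C(x,y)$ without a common quadratic splitting field, whereas any three have one.
We know of no earlier example in which one of the two invariants is finite and the other infinite, in any degree $n \geq 2$.

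\medskip

We answer both questions in the negative. As $C_1$ fields have trivial Brauer group, the following theorem treats the first possible case. It is proved as Corollary~\ref{cor:brauer} below.

\begin{theorem}\label{thm:intro-brauer}
For every prime $p$, there are a countable $C_2$ field $F$ of characteristic zero and an infinite subgroup $A$ of the $p$-torsion of $\Br(F)$ such that
\begin{equation*}
  \ind(B) > (\dim_{\F_p} B)^{1/3}
\end{equation*}
for every finite subgroup $B \subset A$. We have $\ssd^2_p(F) \leq p-1$ and $\gssd^2_p(F) = \infty$.
\end{theorem}

At the prime two, the same happens in every degree, see Corollary~\ref{cor:pfister}.

\begin{theorem}\label{thm:intro-pfister}
For every $n \geq 2$, there is a countable $C_n$ field $F$ of characteristic zero with $u(F) = 2^n$, $\ssd^n_2(F) = 1$ and $\gssd^n_2(F) = \infty$.
\end{theorem}

Our fields have infinite transcendence degree, so we do not decide Gosavi's question for a finitely generated field such as $\C(x,y)$. The theorems do show that an affirmative answer cannot be deduced from the Tsen--Lang property, from finiteness of the $u$-invariant, or from period-index bounds for single classes. We return to this in the last subsection.

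\medskip

The proof attaches to a torsor $E$ under a finite group $G$ an ideal $\kernel(E)$ in the Morava K-theory $\Kn^*(\B G)$, namely the kernel of the pullback to the Borel construction of a smooth projective model of $E$.
This ideal has three properties.
First, a zero of any form of degree $d$ in more than $d^n$ variables can be adjoined to the base field without changing it.
Second, it contains a non-zero Euler class for each symbol that is split.
Third, a finite extension of degree $p^e m$ with $m$ prime to $p$ enlarges it only by an ideal whose $(2p^n)^e$-th power vanishes in the quotient.
The Euler classes of independent symbols have non-zero product, so an extension of bounded degree splits only boundedly many of them.

Several of these ingredients have precedents.
Fields are built as towers of function fields by Merkurjev \cite{Mer91} and by Colliot-Th\'el\`ene--Madore \cite{CTM04}.
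Controlling such extensions by characteristic numbers is the idea behind the degree formulas of Rost and Levine--Morel \cite{LM07}, see also \cite{ELW15}, and algebraic Morava K-theory is used for related purposes by Sechin--Semenov \cite{SS21} and Du--Vishik \cite{DV25}.
The estimate for finite extensions, Theorem~\ref{thm:finite}, adapts Schwarz's cup-length bound for the genus of a fibration \cite{Sch66} to ramified covers. It holds for every finite group $G$.

\section{The Morava K-theory of torsors}

Throughout, $p$ is a prime, $n \geq 1$ is an integer, $q = p^n$, and $k \subset \C$ is the field of algebraic numbers.
All fields in this section are finitely generated over $k$.
Varieties are equidimensional but need not be connected, and we use the same letter for a variety over $k$ and for its space of complex points.
We write $Z_{hG}$ for the Borel construction of a $G$-space $Z$.

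\subsection{Morava K-theory -- the setup}

Let $\Kn$ be the $n$-th Morava K-theory at $p$.
It is complex oriented with coefficients $\F_p[v^{\pm 1}]$, and the $p$-series of its formal group law is $[p](t) = vt^q$.
We fix an associative product that makes $\Kn$ an $\MU$-ring spectrum \cite{Str99}.
For $p=2$ this product is not commutative, but classes coming from complex cobordism, such as Thom classes and Chern classes, are central.
The following facts are standard, compare \cite{HKR00}.

\begin{lemma}\label{lem:standard}
Let $X$ be a connected CW complex with finite skeleta.
\begin{enumerate}[label=(\alph*)]
\item A homogeneous class in $\Kn^*(X)$ with non-zero restriction to a point is a unit.
\item We have $\Kn^*(X \times \B\mu_p) = \Kn^*(X)[t]/(t^q)$, where $t$ is the first Chern class of the tautological character of $\mu_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groups $\Kn^i(X^{(m)})$ are finite, so $\Kn^*(X)$ is their inverse limit.
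A class that vanishes on a point is nilpotent on each skeleton, and (a) follows by summing a geometric series.
For (b), apply the Gysin sequence to the circle bundle $X \times \B\mu_p \to X \times \C\P^\infty$. Its Euler class $vt^q$ is not a zero divisor in $\Kn^*(X)[[t]]$.
\end{proof}

Let $G$ be a finite group and $f\colon Z' \to Z$ an equivariant holomorphic map of compact complex $G$-manifolds.
An equivariant embedding of $Z'$ into the product of $Z$ with a representation gives, by the Pontryagin--Thom construction, a Gysin map $f_*\colon \Kn^*(Z'_{hG}) \to \Kn^*(Z_{hG})$.
We put $[f] = f_*(1)$, and use the following properties.
\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item If $\kappa \in \Kn^*(Z_{hG})$ and $f^*\kappa = 0$, then $\kappa \cdot [f] = 0$. This is the projection formula.
\item The class $[f]$ is compatible with products, with restriction along group homomorphisms and with transverse base change. In particular, if $z$ is a regular value fixed by a subgroup $H$, then the restriction of $[f]$ to $\{z\}_{hH} = \B H$ is the class of the $H$-map $f^{-1}(z) \to \{z\}$.
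\item The class of the $\mu_p$-map $\mu_p \to \mathrm{pt}$ is $[p](t)/t = vt^{q-1}$ \cite[Proposition~4.2]{Qui71}.
\end{enumerate}
When $G$ is trivial, we write $\int_Y$ for the Gysin map of $Y \to \mathrm{pt}$, and $[Y] = \int_Y 1$.
If $\Phi \subset Y$ is a transverse intersection of zero loci of sections of line bundles $L_1, \dots, L_r$, then $\int_Y c_1(L_1) \cdots c_1(L_r) = [\Phi]$.

\begin{lemma}\label{lem:injective}
Suppose that $Z/G$ is connected and that $[f^{-1}(z)] \neq 0$ for some regular value $z$ of $f$. Then $f^*\colon \Kn^*(Z_{hG}) \to \Kn^*(Z'_{hG})$ is injective.
\end{lemma}

\begin{proof}
By (G2) and Lemma~\ref{lem:standard}\,(a), the class $[f]$ is a unit. Now apply (G1).
\end{proof}

\subsection{The kernel of a torsor}

Let $G$ be a finite group and $K$ a field.
By a \emph{$G$-torsor} over $K$ we mean a $G$-Galois \'etale $K$-algebra $E$, and we write $E_L = E \otimes_K L$.
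A \emph{model} of $E$ is a smooth projective $G$-variety $Z$ over $k$ whose ring of rational functions is equivariantly identified with $E$.
As $E^G = K$ is a field, $Z/G$ is connected.

We use functorial resolution of singularities \cite[Chapter~3]{Kol07}: every projective $G$-variety in characteristic zero has a projective $G$-equivariant resolution that is an isomorphism over the smooth locus.
Applied to the normalization in $E$ of a projective model of $K$, it shows that models exist.
Applied to closures of graphs, it shows that any two models are dominated by a third, and that an equivariant morphism from $\Spec E$ to a projective $G$-variety extends to some model.

\begin{definition}
The \emph{kernel} of a $G$-torsor $E$ with model $Z$ is the ideal
\begin{equation*}
  \kernel(E) = \ker\left(\Kn^*(\B G) \lra \Kn^*(Z_{hG})\right).
\end{equation*}
\end{definition}

A morphism between two models of $E$ is birational, so $\kernel(E)$ does not depend on $Z$ by Lemma~\ref{lem:injective}.

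\begin{definition}
A connected smooth projective $K$-variety $\Phi$ is \emph{admissible} if there is a $k$-embedding $\iota\colon K \to \C$ such that the complex manifold $\Phi_\iota(\C)$ has non-zero class in $\Kn^*(\mathrm{pt})$.
\end{definition}

\begin{example}\label{ex:prime-to-p}
If $K'/K$ is finite of degree prime to $p$, then $\Spec K'$ is admissible. Its class is $[K':K]$.
\end{example}

\begin{proposition}\label{prop:kernel}
Let $E$ be a $G$-torsor over $K$.
\begin{enumerate}[label=(\alph*)]
\item If there is an equivariant morphism from $\Spec E$ to a smooth projective $G$-variety $Y$ over $k$, then every class in $\Kn^*(\B G)$ that vanishes on $Y_{hG}$ lies in $\kernel(E)$.
\item For every extension $L/K$, we have $\kernel(E) \subset \kernel(E_L)$.
\item If $\Phi$ is an admissible $K$-variety, then $\kernel(E_{K(\Phi)}) = \kernel(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
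For (a), extend the morphism to a model of $E$.
For (b), apply (a) to $E_L$, with $Y$ a model of $E$.

For (c), let $Z$ be a model of $E$ and choose an embedding $\Phi \subset \P^M_K$.
The closure of $\Phi \times_K \Spec E$ in $Z \times \P^M$ is $G$-stable, and it is smooth at all points lying over the generic points of $Z$.
Resolving it, we obtain a model $Z'$ of $E_{K(\Phi)}$ and an equivariant morphism $f\colon Z' \to Z$ with generic fibre $\Phi \times_K \Spec E$.
Extend $\iota$ to a homomorphism $E \to \C$.
This is a complex point of $Z$ over a generic point, hence a regular value of $f$, and its fibre is $\Phi_\iota(\C)$.
So Lemma~\ref{lem:injective} applies.
\end{proof}

For $a_1, \dots, a_r \in K^\times$, the \emph{Kummer torsor} of $a_1, \dots, a_r$ is the $\mu_p^r$-torsor
\begin{equation*}
  K[T_1, \dots, T_r]/(T_1^p - a_1, \dots, T_r^p - a_r),
\end{equation*}
where $\mu_p^r$ scales $T_s$ by its $s$-th coordinate character $\chi_s$.
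With $x_s = c_1(\chi_s)$, Lemma~\ref{lem:standard}\,(b) gives
\begin{equation}\label{eq:BG}
  \Kn^*(\B\mu_p^r) = \F_p[v^{\pm 1}][x_1, \dots, x_r]/(x_1^q, \dots, x_r^q).
\end{equation}
The next lemma allows us to add and to remove Kummer generators.

\begin{lemma}\label{lem:kummer}
Let $E$ be the Kummer torsor of $a_1, \dots, a_r$ over $K$, and suppose that $\kernel(E) = 0$.
\begin{enumerate}[label=(\alph*)]
\item If $a$ is a new variable, then the Kummer torsor of $a_1, \dots, a_r, a$ over $K(a)$ has zero kernel.
\item The algebra $E$ is a field. For $S \subset \{1, \dots, r\}$, let $K' = K(T_s : s \notin S) \subset E$. Then the Kummer torsor of $(a_s)_{s \in S}$ over $K'$ has zero kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G = \mu_p^r$ and let $Z$ be a model of $E$.

In (a), a model of the new torsor is $Z \times \P^1$, where the new factor $\mu_p$ acts on $\P^1$ by scaling.
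This action has a fixed point, so a class in the kernel vanishes on $Z_{hG} \times \B\mu_p$.
By Lemma~\ref{lem:standard}\,(b), the pullback from $\B G \times \B\mu_p$ to this space is injective.

For (b), suppose first that $Z$ is disconnected.
Then a non-trivial character $\chi$ of $G$ is trivial on the stabilizer of a component, so $c_1(\chi)$ is a non-zero element of $\kernel(E)$.
This is a contradiction, and $E$ is a field.

Write $G = G' \times G''$, where $G'$ is the product of the factors indexed by $S$.
The torsor in question is $E$, viewed as a $G'$-torsor over $K' = E^{G'}$, and $Z$ is a model of it.
Let $\kappa \in \Kn^*(\B G')$ lie in its kernel, and regard $\kappa$ as a class on $\B G$ via the projection $G \to G'$.
Consider the $G$-map $f\colon (G/G') \times Z \to Z$.
The Borel construction of its source is $Z_{hG'}$, so $f^*\kappa = 0$.
By (G1)--(G3), the class $\kappa \cdot \prod_{s \notin S} v x_s^{q-1}$ lies in $\kernel(E) = 0$.
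Hence $\kappa = 0$ by \eqref{eq:BG}.
\end{proof}

\subsection{Finite extensions}

A ramified cover of degree $p$ is not a fibration, so we cannot apply a cup-length argument to it directly.
We apply the argument to the homotopy quotient of the cover by $\mu_p$, and then use (G3) to return to the base.

\begin{proposition}\label{prop:cyclic}
Let $E$ be a $G$-torsor over $K$ and let $L/K$ be cyclic of degree $p$. Then $\kernel(E_L)^{2q} \subset \kernel(E)$.
\end{proposition}

\begin{proof}
Identify $\Gal(L/K)$ with $\mu_p$, so that $E_L$ is a $(G \times \mu_p)$-torsor over $K$.
Let $Z$ be a model of $E$, on which $\mu_p$ acts trivially.
Choose a model $Z'$ of this $(G \times \mu_p)$-torsor with an equivariant morphism $f\colon Z' \to Z$.
If we forget the action of $\mu_p$, then $Z'$ is a model of the $G$-torsor $E_L$ over $L$.
Put $X = Z'_{hG}$.
This space carries an action of $\mu_p$, and $X_{h\mu_p} = Z'_{h(G \times \mu_p)}$.

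Let $\kappa_1, \dots, \kappa_{2q} \in \kernel(E_L)$ and $\kappa = \kappa_1 \cdots \kappa_{2q}$.
We first show that $\kappa$ vanishes on $X_{h\mu_p}$.
Consider the sum of $q$ copies of the tautological character of $\mu_p$, as a vector bundle on $X_{h\mu_p}$.
Its Euler class is $t^q = 0$, so by the Gysin sequence the pullback to its sphere bundle is injective.
As $\mu_p$ acts freely on $S^{2q-1}$, the sphere bundle is homotopy equivalent to
\begin{equation*}
  W = (X \times S^{2q-1})/\mu_p,
\end{equation*}
which is a fibre bundle with fibre $X$ over the lens space $S^{2q-1}/\mu_p$.
The lens space is a connected manifold of dimension $2q-1$, so it is covered by $2q$ open subsets whose inclusions are null-homotopic.
Let $W_1, \dots, W_{2q}$ be their preimages in $W$.
Each inclusion $W_i \subset W$ factors up to homotopy through the fibre $X$, on which $\kappa_i$ vanishes.
So $\kappa_i$ lifts to $\Kn^*(W, W_i)$, and $\kappa$ lifts to $\Kn^*(W, \bigcup_i W_i) = 0$.
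Thus $\kappa$ vanishes on $W$, and hence on $X_{h\mu_p}$.

By (G1) for the group $G \times \mu_p$, we now have $\kappa \cdot [f] = 0$ in
\begin{equation*}
  \Kn^*(Z_{h(G \times \mu_p)}) = \Kn^*(Z_{hG})[t]/(t^q).
\end{equation*}
Write $[f] = \sum_{i<q} u_i t^i$ with $u_i \in \Kn^*(Z_{hG})$.
Then $\kappa u_{q-1} = 0$.
A general point $z \in Z$ is a regular value of $f$, and its fibre is a free $\mu_p$-orbit.
By (G2) and (G3), the restriction of $[f]$ to $\{z\} \times \B\mu_p$ is $vt^{q-1}$.
So $u_{q-1}$ restricts to $v$ at $z$, and it is a unit by Lemma~\ref{lem:standard}\,(a).
Therefore $\kappa$ vanishes on $Z_{hG}$.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $E$ be a $G$-torsor over $K$, and let $L/K$ be a finite extension whose degree has $p$-adic valuation at most $e$. Then
\begin{equation*}
  \kernel(E_L)^{(2q)^e} \subset \kernel(E).
\end{equation*}
\end{theorem}

\begin{proof}
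Let $M/K$ be a Galois closure of $L$, let $P$ be a Sylow $p$-subgroup of $\Gal(M/K)$, and put $K' = M^P$.
The orbits of $P$ on the set of $K$-embeddings $L \to M$ have $p$-power sizes, which add up to $[L:K]$.
So some orbit has size $p^{e'}$ with $e' \leq e$.
Hence $L$ embeds into $L' = M^{P'}$ for a subgroup $P' \subset P$ of index $p^{e'}$.
Subgroups of $p$-groups are subnormal, so $L'/K'$ is a tower of $e'$ cyclic extensions of degree $p$.
Propositions~\ref{prop:kernel}\,(b) and~\ref{prop:cyclic} give
\begin{equation*}
  \kernel(E_L)^{(2q)^{e}} \subset \kernel(E_{L'})^{(2q)^{e'}} \subset \kernel(E_{K'}).
\end{equation*}
Finally, $\kernel(E_{K'}) = \kernel(E)$ by Example~\ref{ex:prime-to-p} and Proposition~\ref{prop:kernel}\,(c).
\end{proof}

\subsection{Some details on symbols}

From now on, we assume that
\begin{equation}\label{eq:assumption}
  n = 2, \qquad \text{or} \qquad p = 2 \text{ and } n \geq 2.
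\end{equation}
We fix a primitive $p$-th root of unity $\zeta \in k$ and use it to identify all twists of $\mu_p$ with $\Z/p$.
The \emph{symbol} $(a_1, \dots, a_n) \in H^n(K, \Z/p)$ is the cup product of the Kummer classes of the $a_s$.

Let $\Gamma = \mu_p^n$, and let $\bar\rho$ be the sum of its $q-1$ non-trivial characters.
We denote the Euler class of $\bar\rho$ by
\begin{equation*}
  \epsilon = \prod_{\chi \neq 1} c_1(\chi) \in \Kn^*(\B\Gamma).
\end{equation*}

\begin{lemma}\label{lem:euler}
The class $\epsilon$ is non-zero.
\end{lemma}

\begin{proof}
In the presentation \eqref{eq:BG}, each factor $c_1(\chi)$ is a non-zero linear form in $x_1, \dots, x_n$ plus terms of higher order.
So the term of lowest order of $\epsilon$ is a non-zero homogeneous polynomial of degree $q-1$.
The relations in \eqref{eq:BG} are homogeneous of degree $q$.
\end{proof}

\begin{proposition}\label{prop:symbol}
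There is a smooth projective $\Gamma$-variety $Y$ over $k$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The class $\epsilon$ vanishes on $Y_{h\Gamma}$.
\item If $(a_1, \dots, a_n) = 0$ in $H^n(K, \Z/p)$, and $E$ is the Kummer torsor of $a_1, \dots, a_n$, then there is an equivariant morphism $\Spec E \to Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Equivariant morphisms $\Spec E \to Y$ are the same as $K$-points of the twist of $Y$ by $E$.

Suppose first that $n = 2$.
The matrix algebra $M_p(k)$ is generated by elements $U_1$, $U_2$ with $U_1^p = U_2^p = 1$ and $U_2U_1 = \zeta U_1U_2$.
Let $\Gamma$ act by the algebra automorphisms that scale $U_s$ by $\chi_s^{-1}$.
As a representation, $M_p(k)$ is $1 \oplus \bar\rho$.
The resulting homomorphism $\Gamma \to \PGL_p$ defines an action on $Y = \P^{p-1}$.
The twisted algebra $(M_p(k) \otimes E)^\Gamma$ is generated by $U_1 \otimes T_1$ and $U_2 \otimes T_2$, so it is the symbol algebra of $a_1$ and $a_2$.
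The twist of $Y$ is its Severi--Brauer variety, which proves (b).

For (a), consider the subbundle of $Y \times M_p(\C)$ whose fibre at a line $\lambda \subset \C^p$ consists of the matrices preserving $\lambda$.
The traces on $\lambda$ and on $\C^p/\lambda$ define an equivariant surjection from this subbundle onto the trivial bundle of rank two.
Short exact sequences of vector bundles split on $Y_{h\Gamma}$, so the bundle $1 \oplus \bar\rho$ of rank $q$ has a trivial summand of rank two there.
Hence $\epsilon = c_{q-1}(1 \oplus \bar\rho)$ vanishes on $Y_{h\Gamma}$.

Now suppose that $p = 2$ and $n \geq 2$.
Equip $\bar\rho$ with the invariant quadratic form that is the sum of the squares of the coordinates.
Let $Y$ be the variety of totally isotropic subspaces of dimension $2^{n-1}-1$.
As $-1$ is a square in $k$, the twist of $\bar\rho$ by $E$ is the pure part of the Pfister form $\langle\!\langle a_1, \dots, a_n \rangle\!\rangle$.
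Let $I$ be the fundamental ideal of the Witt ring of $K$.
We have $I^n/I^{n+1} \cong H^n(K, \Z/2)$ by \cite{OVV07}, and a non-zero anisotropic form in $I^{n+1}$ has dimension at least $2^{n+1}$ by \cite{AP71}.
So if the symbol vanishes, the Pfister form is hyperbolic and its pure part has Witt index $2^{n-1}-1$.
This proves (b).

For (a), let $V \subset Y \times \bar\rho$ be the tautological bundle.
Since $\bar\rho/V^\perp \cong V^\vee$, the line bundle $V^\perp/V$ is equivariantly isomorphic to $\det \bar\rho$.
This is the product of all characters of $\Gamma$, which is trivial because $n \geq 2$.
So $\bar\rho$ has a trivial summand on $Y_{h\Gamma}$, and its Euler class vanishes there.
\end{proof}

\section{Simultaneous splitting over some \texorpdfstring{$C_n$}{Cn} fields}

We now prove Theorems~\ref{thm:intro-brauer} and~\ref{thm:intro-pfister}.
In Subsection~\ref{subsec:hypersurfaces}, we show that every hypersurface in the Tsen--Lang range receives a morphism from an admissible variety.
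In Subsection~\ref{subsec:tower}, we use these varieties to construct the field, and in Subsection~\ref{subsec:bound} we bound the degrees of its splitting fields.
The last subsection describes what the method leaves open.

\subsection{Hypersurfaces and admissible varieties}\label{subsec:hypersurfaces}

The hypersurface in the following proposition may be singular, reducible or non-reduced.

\begin{proposition}\label{prop:hypersurface}
Let $K$ be finitely generated over $k$, and let $H \subset \P^N_K$ be a hypersurface of degree $d$ with $N \geq d^n$.
Then there are an admissible $K$-variety $\Phi$ and a $K$-morphism $\Phi \to H$.
\end{proposition}

\begin{proof}
By embedded resolution, there is a birational morphism $\pi\colon \tilde P \to \P^N_K$ with $\tilde P$ smooth and projective, such that $\pi^*H = \sum_{i=1}^r m_i D_i$ for smooth divisors $D_i$ defined over $K$ and integers $m_i > 0$.
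Fix a $k$-embedding $K \to \C$ and use it to form complex points.
Let $h \in \Kn^2(\tilde P)$ be the first Chern class of $\pi^*\mathcal{O}(1)$.
The preimages of $N$ general hyperplanes meet transversally in one point, so
\begin{equation*}
  \int_{\tilde P} h^N = 1.
\end{equation*}

Write $d = p^s d'$ with $d'$ prime to $p$.
Since $[p](t) = vt^q$, the series $[d](t)$ is a unit multiple of $t^{q^s}$ in $\F_p[v^{\pm 1}][[t]]$.
As $q^s = (p^s)^n \leq d^n \leq N$, we have $t^N = [d](t) \cdot g(t)$ for a power series $g$.
Put $y_i = c_1(\mathcal{O}(D_i))$.
The class $[d](h) = c_1(\mathcal{O}(\sum m_iD_i))$ is the formal sum of the classes $[m_i](y_i)$.
This is a power series in $y_1, \dots, y_r$ without constant term, so it has the form $\sum_i y_i\, g_i(y_1, \dots, y_r)$.
All these Chern classes are nilpotent, and we obtain
\begin{equation*}
  1 = \int_{\tilde P} [d](h)\, g(h) = \sum_{i=1}^r \int_{D_i} g_i(y_1, \dots, y_r)\, g(h).
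\end{equation*}

Every line bundle on $\tilde P$ is of the form $L' \otimes (L'')^{-1}$ with $L'$ and $L''$ very ample and defined over $K$.
By the formal group law, each integrand is therefore a polynomial over $\F_p[v^{\pm 1}]$ in first Chern classes of very ample line bundles defined over $K$.
It follows that
\begin{equation*}
  \int_{D_i} c_1(L_1) \cdots c_1(L_m) \neq 0
\end{equation*}
for some $i$ and some such line bundles $L_1, \dots, L_m$, where $m = 0$ is allowed.
By Bertini's theorem over the infinite field $K$, this integral is the class of a smooth complete intersection in $D_i$ defined over $K$.
One of the connected components of this $K$-variety has non-zero class.
That component is admissible, and $\pi$ maps it into $H$.
\end{proof}

\subsection{The tower of fields}\label{subsec:tower}

Recall that $\Gamma = \mu_p^n$.

\begin{proposition}\label{prop:tower}
There are finitely generated extensions $k = K_0 \subset K_1 \subset \cdots$ and elements $a_{j1}, \dots, a_{jn} \in K_j^\times$ for $j \geq 1$ with the following properties.
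\begin{enumerate}[label=(\alph*)]
\item For each $i$, the Kummer torsor $E_i$ of the elements $a_{js}$ with $j \leq i$, which is a $\Gamma^i$-torsor over $K_i$, has zero kernel.
\item The union $F = \bigcup_i K_i$ is a countable $C_n$ field.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a non-zero form \emph{large} if it has degree $d \geq 1$ and more than $d^n$ variables.
Fix a surjection $i \mapsto (\sigma(i), \tau(i))$ from $\mathbb{N}$ to $\mathbb{N}^2$ with $\sigma(i) \leq i$.
Each $K_i$ will be countable, and as soon as it is defined we enumerate the large forms over it.

Property (a) holds for $i = 0$.
Suppose that $K_0, \dots, K_i$ have been constructed.
Let $H$ be the hypersurface over $K_i$ defined by the $\tau(i)$-th large form over $K_{\sigma(i)}$.
Choose an admissible $K_i$-variety $\Phi$ mapping to $H$, using Proposition~\ref{prop:hypersurface}, and put
\begin{equation*}
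  K_{i+1} = K_i(\Phi)(a_{i+1,1}, \dots, a_{i+1,n}),
\end{equation*}
where the $a_{i+1,s}$ are new variables.
Then $\kernel(E_{i+1}) = 0$ by Proposition~\ref{prop:kernel}\,(c) and Lemma~\ref{lem:kummer}\,(a), and $H$ has a point over $K_{i+1}$.
Every large form over $F$ is defined over some $K_i$, and so acquires a non-trivial zero at a later stage.
\end{proof}

\subsection{Lower bounds for the index}\label{subsec:bound}

Let $F$ be the field of Proposition~\ref{prop:tower}, and put
\begin{equation*}
  \alpha_j = (a_{j1}, \dots, a_{jn}) \in H^n(F, \Z/p), \qquad j \geq 1.
\end{equation*}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:assumption}. Let $L/F$ be a finite extension whose degree has $p$-adic valuation $e$. Then the kernel of the linear map
\begin{equation*}
  \bigoplus_{j \geq 1} \F_p \lra H^n(L, \Z/p), \qquad (c_j) \longmapsto \sum_j c_j\, (\alpha_j)_L,
\end{equation*}
has dimension less than $(2p^n)^e$.
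\end{theorem}

\begin{proof}
Suppose that the kernel contains a subspace of dimension $R = (2q)^e$.
Choosing a basis of it in reduced echelon form, we find a set $J$ of $R$ indices and classes
\begin{equation*}
  \beta_j = \alpha_j + \sum_{l \notin J} c_{jl}\, \alpha_l, \qquad j \in J,
\end{equation*}
that vanish over $L$.
Choose $i$ so large that all indices occurring here are at most $i$, that $L = L_i \otimes_{K_i} F$ for a finite extension $L_i/K_i$, and that all $\beta_j$ vanish over $L_i$.
This is possible because Galois cohomology commutes with filtered unions of fields.

By Lemma~\ref{lem:kummer}\,(b), the torsor $E_i$ is a field.
Let $K \subset E_i$ be the subfield generated over $K_i$ by the $p$-th roots of the $a_{ls}$ with $l \leq i$ and $l \notin J$.
Let $E$ be the Kummer torsor over $K$ of the $a_{js}$ with $j \in J$.
It is a $\Gamma^J$-torsor, and $\kernel(E) = 0$ by the same lemma.

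The algebra $L_i \otimes_{K_i} K$ is a product of fields whose degrees over $K$ add up to $[L:F]$.
So one of them, say $M$, has degree of $p$-adic valuation at most $e$.
Over $M$, the classes $\beta_j$ vanish, and so do the $\alpha_l$ with $l \leq i$ and $l \notin J$.
Hence $\alpha_j$ vanishes over $M$ for all $j \in J$.

For $j \in J$, let $\epsilon_j \in \Kn^*(\B\Gamma^J)$ be the pullback of $\epsilon$ along the $j$-th projection $\Gamma^J \to \Gamma$.
Let $\Gamma^J$ act through this projection on the variety $Y$ of Proposition~\ref{prop:symbol}.
By that proposition, $\epsilon_j$ vanishes on $Y_{h\Gamma^J}$, and there is an equivariant morphism $\Spec E_M \to Y$.
Thus $\epsilon_j \in \kernel(E_M)$ by Proposition~\ref{prop:kernel}\,(a).
Theorem~\ref{thm:finite} now gives
\begin{equation*}
  \prod_{j \in J} \epsilon_j \in \kernel(E_M)^{R} \subset \kernel(E) = 0.
\end{equation*}
But by \eqref{eq:BG}, the ring $\Kn^*(\B\Gamma^J)$ is the tensor product of $R$ copies of $\Kn^*(\B\Gamma)$ over the graded field $\F_p[v^{\pm 1}]$.
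The product above is the $R$-th tensor power of $\epsilon$, which is non-zero by Lemma~\ref{lem:euler}.
This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:index}
The classes $\alpha_j$ are linearly independent. Every finite subgroup $B$ of their span satisfies
\begin{equation*}
  \ind(B) > (\dim_{\F_p} B)^{1/(n+1)}.
\end{equation*}
In particular, $\gssd^n_p(F) = \infty$.
\end{corollary}

\begin{proof}
For the first claim, take $L = F$ in Theorem~\ref{thm:main}.
For the second, let $e$ be the least $p$-adic valuation of the degree of a splitting field of $B$.
Then $p^e$ divides $\ind(B)$, and $\dim B < (2p^n)^e \leq (p^e)^{n+1}$.
\end{proof}

It remains to bound the index of single classes. We use that finite extensions of a $C_n$ field are again $C_n$ \cite{Lan52}.

\begin{corollary}\label{cor:brauer}
Let $n = 2$ and let $p$ be any prime. Then $F$ is a countable $C_2$ field, and the span $A \subset \Br(F)$ of the $\alpha_j$ is infinite. Every finite subgroup $B \subset A$ satisfies $\ind(B) > (\dim_{\F_p} B)^{1/3}$. We have $\ssd^2_p(F) \leq p-1$ and $\gssd^2_p(F) = \infty$.
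\end{corollary}

\begin{proof}
Over a $C_m$ field containing a primitive $p$-th root of unity, every Brauer class of period $p$ is a sum of at most $p^{m-1}-1$ symbols of degree $p$ \cite{Mat16}.
So over every finite extension of $F$, such a class has index dividing $p^{p-1}$.
The other assertions follow from Proposition~\ref{prop:tower} and Corollary~\ref{cor:index}.
\end{proof}

\begin{corollary}\label{cor:pfister}
Let $p = 2$ and $n \geq 2$. Then $F$ is a countable $C_n$ field with $u(F) = 2^n$, $\ssd^n_2(F) = 1$ and $\gssd^n_2(F) = \infty$.
\end{corollary}

\begin{proof}
Let $L/F$ be finite.
As $L$ is $C_n$, anisotropic quadratic forms over $L$ have dimension at most $2^n$.
By \cite{AP71}, a non-zero anisotropic form in $I^n(L)$ is then similar to an $n$-fold Pfister form.
By \cite{OVV07}, every class in $H^n(L, \Z/2)$ is therefore a symbol, and so has index at most two.
Since $\alpha_1 \neq 0$, the Pfister form of $\alpha_1$ is anisotropic.
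Thus $u(F) = 2^n$ and $\ssd^n_2(F) = 1$.
The last assertion is part of Corollary~\ref{cor:index}.
\end{proof}

\begin{remark}[Quaternion algebras]
For $p = n = 2$, we obtain a field of $u$-invariant $4$ over which every Brauer class of period two is the class of a quaternion algebra, and the same holds over all finite extensions.
Nevertheless, an extension of degree $2^e m$ with $m$ odd splits fewer than $8^e$ of the quaternion algebras $(a_{j1}, a_{j2})$.
We do not claim that the constant $8$ is optimal.
\end{remark}

\subsection{Obstacles to generalizations to function fields and odd primes}

The proof of Theorem~\ref{thm:main} needs Kummer torsors of arbitrarily large rank with zero kernel, and we obtain these only by adjoining infinitely many variables.
It therefore gives no lower bound over a fixed finitely generated field.
In particular, we do not know whether $\gssd^2_p(\C(x,y))$ is finite.
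By Theorem~\ref{thm:intro-brauer}, a proof that it is finite must use more about this field than the property $C_2$.

Assumption \eqref{eq:assumption} enters the lower bound only through Proposition~\ref{prop:symbol}.
To extend Theorem~\ref{thm:main} to odd $p$ and $n \geq 3$, it would suffice to find one non-zero class in $\Kn^*(\B\Gamma)$ that lies in the kernel of every Kummer torsor with trivial symbol.
The Euler class $\epsilon$ is a natural candidate, but we have not proved that it has this property.

\begin{thebibliography}{CTM04}

\bibitem[AP71]{AP71}
J.~K.~Arason and A.~Pfister, \emph{Beweis des Krullschen Durchschnittsatzes f\"ur den Wittring}, Invent. Math. 12 (1971), 173--176.

\bibitem[CM23]{CM23}
A.~Chapman and K.~McKinnie, \emph{Asymptotic Brauer $p$-dimension}, in: Algebra and Coding Theory, Contemp. Math. 785, Amer. Math. Soc., 2023.

\bibitem[CT19]{CT19}
A.~Chapman and J.-P.~Tignol, \emph{Linkage of Pfister forms over $\C(x_1,\dots,x_n)$}, Ann. K-Theory 4 (2019); arXiv:1903.02776.

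\bibitem[CTM04]{CTM04}
J.-L.~Colliot-Th\'el\`ene and D.~Madore, \emph{Surfaces de Del Pezzo sans point rationnel sur un corps de dimension cohomologique un}, J. Inst. Math. Jussieu 3 (2004), 1--16.

\bibitem[DV25]{DV25}
P.~Du and A.~Vishik, \emph{On the Balmer spectrum of the Morel--Voevodsky category}, Duke Math. J. 174 (2025).

\bibitem[ELW15]{ELW15}
H.~Esnault, M.~Levine and O.~Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. 24 (2015), 693--718.

\bibitem[Gos19]{Gos19}
S.~Gosavi, \emph{Generalized period-index problem with an application to quadratic forms}, arXiv:1910.02473.

\bibitem[HHK22]{HHK22}
D.~Harbater, J.~Hartmann and D.~Krashen, \emph{Bounding cohomology classes over semiglobal fields}, arXiv:2203.06770.

\bibitem[HKR00]{HKR00}
M.~J.~Hopkins, N.~J.~Kuhn and D.~C.~Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000), 553--594.

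\bibitem[Kar99]{Kar99}
N.~A.~Karpenko, \emph{Three theorems on common splitting fields of central simple algebras}, Israel J. Math. 111 (1999), 125--141.

\bibitem[Kol07]{Kol07}
J.~Koll\'ar, \emph{Lectures on Resolution of Singularities}, Ann. of Math. Stud. 166, Princeton University Press, 2007.

\bibitem[Kra16]{Kra16}
D.~Krashen, \emph{Period and index, symbol lengths, and generic splittings in Galois cohomology}, Bull. Lond. Math. Soc. 48 (2016), 985--1000.

\bibitem[Lan52]{Lan52}
S.~Lang, \emph{On quasi algebraic closure}, Ann. of Math. 55 (1952), 373--390.

\bibitem[LM07]{LM07}
M.~Levine and F.~Morel, \emph{Algebraic Cobordism}, Springer, 2007.

\bibitem[Mat16]{Mat16}
E.~Matzri, \emph{Symbol length in the Brauer group of a field}, Trans. Amer. Math. Soc. 368 (2016), 413--427.

\bibitem[Mer91]{Mer91}
A.~S.~Merkurjev, \emph{Simple algebras and quadratic forms}, Izv. Akad. Nauk SSSR Ser. Mat. 55 (1991), 218--224.

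\bibitem[OVV07]{OVV07}
D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007), 1--13.

\bibitem[Pal26]{Pal26}
M.~Palaisti, \emph{Fixed-period simultaneous splitting over iterated Laurent series fields}, arXiv:2612.41098.

\bibitem[Qui71]{Qui71}
D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. 7 (1971), 29--56.

\bibitem[Sal15]{Sal15}
D.~J.~Saltman, \emph{Finite $u$ invariant and bounds on cohomology symbol lengths}, Doc. Math., Extra Volume Merkurjev (2015); arXiv:1111.6548.

\bibitem[Sch66]{Sch66}
A.~S.~Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

\bibitem[SS21]{SS21}
P.~Sechin and N.~Semenov, \emph{Applications of the Morava K-theory to algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021); arXiv:1805.09059.

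\bibitem[Str99]{Str99}
N.~P.~Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. 351 (1999), 2569--2606.

\end{thebibliography}

\end{document}
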